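\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hf}{\mathcal{H}_{\mathrm{free}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Complete ionization for the Trotter formula]{Absence of bound states and complete ionization for the Trotter product formula with Coulomb potentials}
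\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectral type of the Trotter step $e^{i\tau\Delta}e^{-i\tau V}$ for atoms and molecules with fixed nuclei. For every number of electrons, every nuclear configuration and every $\tau>0$, the spectrum is purely absolutely continuous. In time average, every electron leaves every bounded region, uniformly in the initial state. The same holds for any external potential which is analytic and tends to zero in a complex cone at infinity, except for step sizes in one arithmetic progression, and exceptions do occur. There are none for the Gaussian and P\"oschl--Teller wells. As an application, we prove that the Trotter formula for a molecule converges uniformly for all positive times on a given state if and only if that state belongs to the channel of total break-up.
\end{abstract}
\maketitle

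\section{Introduction}
This paper deals with the large time behavior of the splitting scheme
\begin{equation}\label{U}
\psi_{n+1}=U\psi_n,\qquad U=e^{-i\tau T}e^{-i\tau V},\qquad T=-\Delta,\quad \tau>0,
\end{equation}
for the Schr\"odinger equation $i\partial_t\psi=H\psi$, $H=T+V$, where
\begin{equation}\label{V}
V(x)=\sum_{j=1}^Nv(x_j)+\sum_{1\le j<k\le N}\frac1{|x_j-x_k|}.
\end{equation}
The main example is a molecule with $N$ electrons and fixed nuclei, that is, $x_j\in\R^3$ and
\begin{equation}\label{Coulomb}
v(y)=-\sum_{l=1}^{l_0}\frac{Z_l}{|y-a_l|},\qquad Z_l>0,\quad a_l\in\R^3.
\end{equation}
The operator $U$ is also the Floquet operator of particles which move freely and feel the potential in periodic kicks. We have two aims. One is to decide whether $U$ has bound states. The other is to find the initial data for which \eqref{U} approximates the true solution for all times.

On bounded time intervals, the scheme is justified by the following classical result.

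\begin{theoremA}[\cite{Trotter,Nelson}]
Let $v$ be given by \eqref{Coulomb}. For every $\psi\in L^2(\R^{3N})$ and $t_0>0$,
$$
\lim_{\tau\to0}\ \max_{0\le n\tau\le t_0}\norm{U^n\psi-e^{-in\tau H}\psi}=0.
$$
\end{theoremA}

Rates of convergence for Coulomb systems were obtained in \cite{BFHJY,BGSL,FWS}. These bounds grow with $t_0$ and give no information as $n\to\infty$. Burgarth et al.\ \cite{BFHJY} observed numerically that, under \eqref{U}, the hydrogen atom leaks out of its bound states. It is therefore natural to ask whether $U$ has bound states of its own, close to those of $H$ for small $\tau$, or whether the leak continues until nothing is left.

The closest earlier work is that of Bal \cite{Bal} on scattering theory and uniform-in-time convergence for splitting methods. He proves eventual ionization for compactly supported potentials, and for Gaussian potentials when the step exceeds a threshold. He points out in \cite[Remark 5.2]{Bal} that his argument does not reach exponentially decaying potentials, such as the P\"oschl--Teller well, for which he finds ionization numerically. To our knowledge, the question has been open for the hydrogen atom and for all interacting Coulomb systems.

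We answer it for a class of potentials which contains all these examples. For molecules, Theorems \ref{thm_ac}, \ref{thm_ion} and \ref{thm_unif} and Lemma \ref{lem_exc} below give the following.

\begin{corollary}\label{cor}
Let $v$ be given by \eqref{Coulomb} and let $N\ge1$.
\begin{itemize}
\item For every $\tau>0$, the spectrum of $U$ is purely absolutely continuous.
\item For every $\tau>0$ and $R>0$,
$$
\lim_{L\to\infty}\ \sup_{\norm\psi=1}\ \frac1L\sum_{n=0}^{L-1}\sum_{j=1}^N\norm{\one_{\{|x_j|\le R\}}U^n\psi}^2=0.
$$
\item We have $\sup_{n\ge0}\norm{U^n\psi-e^{-in\tau H}\psi}\to0$ as $\tau\to0$ if and only if $\psi$ lies in the scattering channel of $H$ in which all electrons are free as $t\to+\infty$.
\end{itemize}
\end{corollary}

\begin{remark}
Some comments on the scope of Corollary \ref{cor} are in order.
\begin{itemize}
\item[(1)] The operator $U$ commutes with permutations of the electrons, so spin and Fermi statistics can be included by restriction. The Strang step $e^{-i\tau T/2}e^{-i\tau V}e^{-i\tau T/2}$ is unitarily equivalent to $U$ and has the same spectral type.
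\item[(2)] We obtain no rate of ionization. We also do not treat attractive pair forces, or splittings with negative substeps.
\end{itemize}
\end{remark}

The reason for the absence of bound states is that an eigenfunction must be an entire function both before and after the kick. Then $e^{-i\tau V}$ is a quotient of entire functions, which a Coulomb singularity does not permit. Two difficulties arise in proving this analyticity. First, complex dilation turns $e^{i\tau/|y|}$ into a function which is not locally integrable. We avoid this by bending the contour at the time of the kick only. Second, dilation does not separate the threshold eigenvalue $1$ from the essential spectrum. We deal with this by a weighted estimate for the incoming part of the wave, which shifts the threshold.

Ionization by periodic forces of arbitrary size has been proved for several one-particle models, see \cite{CCLR,CLT} and the references there. For the spectral theory of time-periodic $N$-body systems we refer to \cite{MS}. Complex dilation goes back to \cite{AC,BC}, and our contour is of the type introduced by Hunziker \cite{Hunziker}. These methods were applied to Floquet operators in \cite{Yajima,GY}, and to the numerical study of kicked systems in \cite{MerShu}. Our treatment of the threshold borrows the separation of incoming and outgoing waves from Enss \cite{Enss} and Mourre \cite{Mourre}. The idea of using an exponential weight to move away from thresholds is due to Froese and Herbst \cite{FH}.

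\subsection*{Organization of the paper}
Absolute continuity is proved in Section \ref{sec2}, and complete ionization in Section \ref{sec3}. Section \ref{sec4} contains the application to uniform convergence. The exceptional step sizes are described in Appendix \ref{app}.

\subsection*{Notation}
\begin{itemize}
\item $\norm\cdot$ is the $L^2$-norm or the operator norm, $\langle f,g\rangle=\int f\overline g$ and $(f,g)=\int fg$.
\item $p=-i\nabla$, $\hat x=x/|x|$, and $w^2=\sum_kw_k^2$ for a complex vector $w$.
\item The constants $C,c>0$ may depend on $N$, $\tau$ and $v$, unless stated otherwise.
\end{itemize}

\section{Spectral theory for the splitting operator}\label{sec2}
In this section and the next, the particles move in $\R^\nu$ with any $\nu\ge1$, and $d=\nu N$. The operator $U$ on $L^2(\R^d)$ is defined by \eqref{U} and \eqref{V}.

\begin{assumption}\label{ass}
The function $v:\R^\nu\to\R$ is measurable. For some $R_0,\delta>0$, its restriction to $\{|y|>R_0\}$ extends to a bounded holomorphic function on
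\begin{equation}\label{cone}
\{z\in\C^\nu\ |\ |\Re z|>R_0,\ |\Im z|<\delta|\Re z|\}
\end{equation}
which tends to zero as $|z|\to\infty$.
\end{assumption}

We call $\tau$ \emph{exceptional} if $e^{-i\tau v}$ agrees almost everywhere on $\R^\nu$ with a non-constant quotient of two entire functions of finite order on $\C^\nu$.

\begin{theorem}\label{thm_ac}
Suppose that Assumption \ref{ass} holds and that $\tau>0$ is not exceptional. Then, for every $N\ge1$, the spectrum of $U$ is purely absolutely continuous. Moreover, $\norm{\one_{\{|x|\le R\}}U^n\psi}\to0$ as $n\to\infty$ for all $\psi\in L^2$ and $R>0$.
\end{theorem}

\begin{remark}
The following facts are proved in Appendix \ref{app}.
\begin{itemize}
\item[(1)] The exceptional steps lie in a set $\{\tau_*,2\tau_*,\dots\}$ with $\tau_*>0$. Hence the theorem always applies for small $\tau$.
\item[(2)] There are no exceptional steps for \eqref{Coulomb}, even after an arbitrary modification on a compact set. There are none for compactly supported, Gaussian and P\"oschl--Teller potentials.
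\item[(3)] The hypothesis on $\tau$ cannot be dropped. For each $\tau$, there is an analytic potential with Gaussian decay for which $U$ has an eigenvalue.
\end{itemize}
\end{remark}

We shall work with the Strang step
$$
S=e^{i\tau T/2}Ue^{-i\tau T/2}=e^{-i\tau T/2}e^{-i\tau V}e^{-i\tau T/2}.
$$

\subsection{Complex dilation}
Choose a smooth non-decreasing function $h$ with $h=0$ on $[0,R_0+1]$ and $h=1$ on $[R_0+2,\infty)$. Put $X(y)=h(|y|)y$. The matrix $X'(y)$ is symmetric, and $0\le X'\le C_0$ for some $C_0\ge1$. We set
$$
\varphi_\zeta(y)=y+(\zeta-1)X(y),\qquad \Phi_\zeta(x)=(\varphi_\zeta(x_1),\dots,\varphi_\zeta(x_N)),\qquad J_\zeta=\det\Phi_\zeta'.
$$
Fix $0<\ep_0\le 1/(5C_0)$ so small that $\varphi_\zeta(y)$ lies in \eqref{cone} whenever $|y|\ge R_0+1$ and $|\zeta-1|<\ep_0$. Let
$$
\beta=\ep_0/2,\qquad \mathcal O=\{\zeta\ |\ |\zeta-1|<\ep_0,\ 0\le\arg\zeta\le\beta\}.
$$
These choices do not depend on $N$.

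For $\zeta\in\mathcal O$ let $W_\zeta=\exp(-i\tau V\circ\Phi_\zeta)$, where $|w|$ is read as $(w^2)^{1/2}$ in the pair potentials. To see that this makes sense, let $a=y-y'$, $b=X(y)-X(y')$ and $w=a+(\zeta-1)b$. Then $|b|\le C_0|a|$ and $|b|^2\le C_0\,a\cdot b$, so that
$$
\Re w^2\ge|a|^2/2,\qquad \Im w^2=2\Im\zeta\,\big(a\cdot b+(\Re\zeta-1)|b|^2\big)\ge0.
$$
Thus $\Im (w^2)^{-1/2}\le0$, and each pair contributes to $W_\zeta$ a factor of modulus at most one. This is where the repulsion is used. Since $\Im v\circ\varphi_\zeta$ is bounded, $|W_\zeta|\le C$ uniformly in $\zeta\in\mathcal O$.

Let $A=(x\cdot p+p\cdot x)/2$, and let $D=e^{-\beta A}$ with domain $\D$. This operator is self-adjoint and has dense range. Recall that $f\in\D$ if and only if the function $f_\zeta=\zeta^{d/2}f(\zeta\,\cdot)$, $\zeta>0$, has an $L^2$-valued extension which is continuous on $\{\zeta\neq0\ |\ 0\le\arg\zeta\le\beta\}$ and holomorphic in the interior. In that case $Df=f_{e^{i\beta}}$. In particular, $\D$ contains the Hermite functions. A continuous function on this sector, or on $\mathcal O$, which is holomorphic inside and constant on a real interval is constant. Hence
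\begin{equation}\label{pair}
(Df,Dg)=(f,g),\qquad f,g\in\D.
\end{equation}

Let $G_z(w)=(4\pi z)^{-d/2}e^{-w^2/4z}$. For $z=\eta+i\tau/2$ with $\eta\ge0$, and for $\zeta\in\mathcal O$, consider the kernel
\begin{equation}\label{kernel}
M_{z,\zeta}(x,x')=\zeta^d\int_{\R^d}G_z(\zeta x-\Phi_\zeta(y))\,W_\zeta(y)\,G_z(\Phi_\zeta(y)-\zeta x')\,J_\zeta(y)\,dy.
\end{equation}
We exclude the case where $\eta=0$ and $\zeta$ is real, so that $\Re(\zeta^2/z)>0$. Since $\Phi_\zeta(y)-\zeta y$ is bounded,
\begin{equation}\label{gauss}
|M_{z,\zeta}(x,x')|+|\nabla_xM_{z,\zeta}(x,x')|\le Ce^{-c|x-x'|^2},
\end{equation}
locally uniformly in $(\eta,\zeta)$. Let $M=M_N$ be the bounded operator with kernel $M_{i\tau/2,e^{i\beta}}$. We also define
$$
Qg(w)=e^{id\beta/2}\int G_{i\tau/2}(w-e^{i\beta}x)g(x)\,dx,\qquad w\in\C^d.
$$
The kernel of $Q$ is bounded by $Ce^{C|w|^2-c|x|^2}$. Hence $Qg$ is entire, and for each $b\ge0$,
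\begin{equation}\label{Q}
|Qg(w)|\le C_be^{C|w|^2}\norm{e^{-b|x|}g}.
\end{equation}

\begin{lemma}\label{lem_dil}
If $f\in\D$, then $Sf\in\D$, $DSf=MDf$, and $e^{-i\tau T/2}f=QDf$ on $\R^d$.
\end{lemma}

\begin{proof}
Let $g\in\D$ and $\eta>0$. By \eqref{gauss} and dominated convergence, $(M_{z,\zeta}f_\zeta,g_\zeta)$ is continuous in $\zeta\in\mathcal O$ and holomorphic in the interior. For real $\zeta$, the map $\Phi_\zeta$ is a diffeomorphism of $\R^d$, and a change of variables shows that this function equals $(e^{-zT}e^{-i\tau V}e^{-zT}f,g)$. It has the same value at $\zeta=e^{i\beta}$. Letting $\eta\to0$, we find
$$
(Sf,g)=(MDf,Dg).
$$
Complex conjugation changes $A$ into $-A$. Therefore $k=\overline{Dg}$ runs through $\D$, and $Dk=\overline g$. So $\langle Sf,Dk\rangle=\langle MDf,k\rangle$ for all $k\in\D$, which proves the first two assertions. For the third, apply \eqref{pair} to $g=G_z(w-\cdot)$ with $w\in\R^d$ and let $\eta\to0$.
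\end{proof}

From now on $\zeta=e^{i\beta}$. By means of $f\mapsto F_f(r)=r^{(d-1)/2}f(r\,\cdot)\one_{\{r>0\}}$, we regard $L^2(\R^d)$ as a subspace of $L^2(\R;L^2(\mathbb S^{d-1}))$. On the latter space, let $p_r=-i\partial_r$ and $\Pi=\one_{(0,\infty)}(p_r)$. The next lemma says that $D$ amplifies only incoming waves.

\begin{lemma}\label{lem_out}
We have $\norm{\Pi Df}\le C\norm f$ for all $f\in\D$.
\end{lemma}

\begin{proof}
Let $k,\ep>0$ and $Y\in L^2(\mathbb S^{d-1})$. The function $g=|x|^{-(d-1)/2}e^{-i(k-i\ep)\overline\zeta|x|}Y(\hat x)$ belongs to $\D$. Since $Y$ is arbitrary, \eqref{pair} gives
$$
\zeta^{1/2}\int_0^\infty e^{-ikr-\ep r}F_{Df}(r)\,dr=\int_0^\infty e^{-i(k-i\ep)\overline\zeta r}F_f(r)\,dr.
$$
The norm of the right side is at most $\int_0^\infty e^{-kr\sin\beta}\norm{F_f(r)}dr$. The Laplace transform is bounded on $L^2(0,\infty)$, so the claim follows from Plancherel's theorem as $\ep\to0$.
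\end{proof}

\subsection{Behavior at infinity}
The set
$$
\Lambda=\{\lambda\in\C\ |\ |\lambda|<1\}\cup\{1\}
$$
is closed under multiplication. We shall prove $\sigma(M_N)\subset\Lambda$ by induction. In this subsection we assume that
\begin{equation}\label{IH}
\sigma(M_n)\subset\Lambda\quad\text{for } 1\le n<N.
\end{equation}
For $\xi\ge0$, let $M^\xi$ be the operator with kernel $e^{i\xi\zeta(|x|-|x'|)}M(x,x')$. This kernel again satisfies \eqref{gauss}, with other constants. For $\omega\in\mathbb S^{d-1}$ we write $p_\omega=\omega\cdot p$ and
$$
\Gamma_l=\{x\ |\ |x|\ge l,\ |\hat x-\omega|\le1/l\}.
$$
Finally, let $m_\xi(k)=\exp(-i\tau(\overline\zeta k-\xi)^2)$, so that
\begin{equation}\label{m}
|m_\xi(k)|=\exp\big(-2\tau k\sin\beta\,(k\cos\beta-\xi)\big),\qquad k\in\R.
\end{equation}

\begin{lemma}\label{lem_limit}
For each $\omega$ there is a bounded operator $B_\omega$ on $L^2(\omega^\perp)$ such that $\sigma(B_\omega)\subset\Lambda$ and
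$$
\lim_{l\to\infty}\norm{(M^\xi-B_\omega\otimes m_\xi(p_\omega))\one_{\Gamma_l}}=0\quad\text{for all }\xi\ge0.
$$
\end{lemma}

\begin{proof}
Write $\omega=(\omega_1,\dots,\omega_N)$ and $I=\{j\ |\ \omega_j=0\}$, so that $|I|<N$. Let $V_\omega$ be the sum of $|y_j-y_k|^{-1}$ over the pairs with $\omega_j=\omega_k\ne0$.

Suppose that $y$ stays within a fixed distance of $\Gamma_l$ and $l$ is large. Then $|y_j|\ge cl$ for $j\notin I$, and $|y_j-y_k|\ge cl$ if $\omega_j\neq\omega_k$. Hence $\varphi_\zeta(y_j)=\zeta y_j$ for $j\notin I$. Up to a uniform error $o(1)$, $W_\zeta(y)$ is the product of $e^{-i\tau\overline\zeta V_\omega}$ and the function $W_\zeta$ of the particles in $I$. Making these replacements in \eqref{kernel} produces the operator $M_{|I|}\otimes M'$, where $M_0=1$ and
$$
M'=e^{-i\tau\overline\zeta^2T/2}\,e^{-i\tau\overline\zeta V_\omega}\,e^{-i\tau\overline\zeta^2T/2}
$$
acts in the remaining variables. Both integrands have Gaussian bounds. So for $x'\in\Gamma_l$ the two kernels differ by at most $o(1)e^{-c|x-x'|^2}$.

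Since $V_\omega$ is invariant under translations along $\omega$, we have $M'=B'\otimes m_0(p_\omega)$. Here $B'$ is given by the same formula as $M'$ in the variables orthogonal to $\omega$, and $B'=1$ if there are none. Each of its three factors is a normal operator $K$ whose spectrum is a compact subset of $\Lambda$. By the spectral theorem, $\norm{f_n}\le1$ and $\norm{Kf_n}\to1$ imply $Kf_n-f_n\to0$. Thus $B'$ is a contraction, and $1$ is its only possible approximate eigenvalue on the unit circle. It follows that $\sigma(B')\subset\Lambda$.

Put $B_\omega=M_{|I|}\otimes B'$. The spectrum of a product of commuting operators is contained in the product of their spectra. Hence $\sigma(B_\omega)\subset\Lambda$ by \eqref{IH}.

Finally, $|x|-|x'|-\omega\cdot(x-x')\to0$ uniformly for $x'\in\Gamma_l$ and bounded $x-x'$. Multiplying the kernel of $m_0(p_\omega)$ by $e^{i\xi\zeta\omega\cdot(x-x')}$ gives that of $m_0(p_\omega-\xi\zeta)=m_\xi(p_\omega)$. The Schur test completes the proof.
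\end{proof}

The following lemma is the main estimate of the paper.

\begin{lemma}\label{lem_main}
Suppose that $\Psi_n\to0$ weakly and $(\lambda-M^\xi)\Psi_n\to0$ in $L^2$. Then $\Psi_n\to0$ in $L^2$ in each of the following cases:
\begin{itemize}
\item[(a)] $\xi=0$ and $\lambda\notin\Lambda$;
\item[(b)] $\xi>0$, $|\lambda|=1$, $\lambda\ne e^{-i\tau\xi^2}$, and $\Pi\Psi_n\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $\limsup\norm{\Psi_n}>0$.

{\it Step 1}. We localize in a single direction. By \eqref{gauss}, $\one_{\{|x|\le R\}}M^\xi$ is compact. Since $\lambda\ne0$, it follows that $\one_{\{|x|\le R\}}\Psi_n\to0$ for every $R$. If $\theta$ is a smooth function of $\hat x$, the kernel of $[M^\xi,\theta]$ is bounded by
$$
Ce^{-c|x-x'|^2}\min\{1,|x-x'|/|x|\},
$$
so this commutator is compact. Also $\theta$ commutes with $\Pi$. Hence $\theta\Psi_n$ satisfies the hypotheses of the lemma as well.

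Every finite partition of unity on the sphere has a member $\theta$ with $\limsup\norm{\theta\Psi_n}>0$. Take finer and finer partitions. For each of them, choose $n$ large, remove a large ball from the support of $\theta\Psi_n$, and normalize. After passing to a subsequence, we obtain a direction $\omega$ and unit vectors $\Xi_l$, supported in $\Gamma_l$, such that $(\lambda-M^\xi)\Xi_l\to0$. In case (b) we also have $\Pi\Xi_l\to0$. By Lemma \ref{lem_limit},
\begin{equation}\label{fiber}
(\lambda-B_\omega\otimes m_\xi(p_\omega))\Xi_l\to0.
\end{equation}

{\it Step 2}. After a Fourier transform along $\omega$, the operator in \eqref{fiber} acts as $\lambda-m_\xi(k)B_\omega$. This depends continuously on $k$ and tends to $\lambda$ as $|k|\to\infty$. It is invertible whenever $\lambda\notin m_\xi(k)\Lambda$.

In case (a), $m_0(k)\in\Lambda$ for all $k$. The inverse is then uniformly bounded, which contradicts \eqref{fiber}.

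In case (b), we have $|m_\xi(k)|<1$ for $k<0$ by \eqref{m}, while $m_\xi(0)=e^{-i\tau\xi^2}\neq\lambda$. So the inverse is uniformly bounded for $k$ outside a compact subset of $(0,\infty)$. Take $q\in C_0^\infty((0,\infty))$ equal to one on this subset. Then \eqref{fiber} and $\Pi\Xi_l\to0$ give
\begin{equation}\label{contra}
\langle q(p_\omega)\Xi_l,\Xi_l\rangle\to1,\qquad \langle q(p_r)\Xi_l,\Xi_l\rangle\to0.
\end{equation}

{\it Step 3}. We show that \eqref{contra} is impossible. Let $\Xi_l'=\lambda^{-1}M^\xi\Xi_l=\Xi_l+o(1)$, and fix $s\in\R$. For $l>|s|$,
\begin{align*}
\langle e^{isp_r}\Xi'_l,\Xi_l\rangle&=\int_{\Gamma_l}(1+s/|x|)^{(d-1)/2}\,\Xi_l'(x+s\hat x)\overline{\Xi_l(x)}\,dx,\\
\langle e^{isp_\omega}\Xi'_l,\Xi_l\rangle&=\int_{\Gamma_l}\Xi_l'(x+s\omega)\overline{\Xi_l(x)}\,dx.
\end{align*}
By the gradient bound in \eqref{gauss} and the Schur test, $\Xi_l'(x+s\hat x)-\Xi_l'(x+s\omega)$ has norm $O(1/l)$ in $L^2(\Gamma_l)$. Hence
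$$
\langle e^{isp_r}\Xi_l,\Xi_l\rangle-\langle e^{isp_\omega}\Xi_l,\Xi_l\rangle\to0.
$$
We integrate against the Fourier transform of $q$. By dominated convergence, the two quantities in \eqref{contra} have the same limit, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm_ac}}
We argue by induction on $N$ and assume \eqref{IH}, which is void for $N=1$. There are five steps.

{\it Step 1. The resolvent of $M$.} By Lemma \ref{lem_main} (a), $\mu-M$ has closed range and finite-dimensional kernel for all $\mu\in\C\setminus\Lambda$. This set is connected and contains points of the resolvent set. By the stability of the index and the analytic Fredholm theorem, $(\mu-M)^{-1}$ is meromorphic in a neighborhood of $\C\setminus\Lambda$ (see \cite[Chapter IV, \S5]{Kato}). For $f,g\in\D$, Lemma \ref{lem_dil} and \eqref{pair} give
\begin{equation}\label{res}
((\mu-S)^{-1}f,g)=((\mu-M)^{-1}Df,Dg),
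\end{equation}
first for large $|\mu|$ and then, by continuation, for $|\mu|>1$. The left side is holomorphic there and $D$ has dense range, so $(\mu-M)^{-1}$ has no poles in $\{|\mu|>1\}$. Thus the spectral radius of $M$ is at most one. Since $D$ is closed, the Neumann series shows that
\begin{equation}\label{res2}
(\mu-S)^{-1}f\in\D,\qquad D(\mu-S)^{-1}f=(\mu-M)^{-1}Df,\qquad |\mu|>1.
\end{equation}

{\it Step 2. Analyticity of eigenfunctions.} Let $|\lambda|=1$, the case $\lambda=1$ included, and let $P_\lambda$ be the orthogonal projection onto $\ker(\lambda-S)$. For $f\in\D$ and $s>1$, put
$$
\phi_s=(s-1)\lambda(s\lambda-S)^{-1}f\in\D.
$$
By the spectral theorem, $\norm{\phi_s}\le\norm f$ and $\phi_s\to\psi:=P_\lambda f$ as $s\searrow1$.

Choose $\xi>0$ with $e^{-i\tau\xi^2}\neq\lambda$. Since $|e^{i\xi w|x|}|\le1$ for $\Im w\ge0$, multiplication by $e^{i\xi|x|}$ preserves $\D$, and
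$$
\Psi_s:=D(e^{i\xi|x|}\phi_s)=e^{i\xi\zeta|x|}D\phi_s.
$$
By \eqref{res2},
$$
(s\lambda-M^\xi)\Psi_s=(s-1)\lambda e^{i\xi\zeta|x|}Df.
$$
We claim that $\norm{\Psi_s}$ stays bounded as $s\searrow1$. Otherwise, normalizing along a sequence, we obtain unit vectors $\Psi_n=Df_n$ with $f_n\to0$ and $(\lambda-M^\xi)\Psi_n\to0$. They tend to zero weakly, because $\langle\Psi_n,k\rangle=\langle f_n,Dk\rangle$ for $k\in\D$. Moreover $\Pi\Psi_n\to0$ by Lemma \ref{lem_out}. This contradicts Lemma \ref{lem_main} (b).

Hence $\norm{e^{-\xi|x|\sin\beta}D\phi_s}\le C$. By Lemma \ref{lem_dil} and \eqref{Q}, the functions $e^{-i\tau T/2}\phi_s$ are entire and uniformly bounded by $Ce^{C|w|^2}$. By Montel's theorem, $u:=e^{-i\tau T/2}\psi$ extends to an entire function with the same bound.

{\it Step 3. Absence of eigenvalues.} Since $\overline{Sg}=S^{-1}\overline g$, the space $\ker(\lambda-S)$ is invariant under complex conjugation. Let $f$ in Step 2 be real. Then $\psi$ is real, and $S\psi=\lambda\psi$ becomes
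\begin{equation}\label{kick}
e^{-i\tau V}u=\lambda\overline u\quad\text{a.e. on }\R^d.
\end{equation}
Suppose that $u\neq0$.

If $N=1$, then \eqref{kick} expresses $e^{-i\tau v}$ as the quotient of the entire functions $\lambda\overline{u(\overline w)}$ and $u(w)$, which have finite order. As $\tau$ is not exceptional, this quotient is constant. The constant is one, because $v\to0$ at infinity. But then $S=e^{-i\tau T}$, which has no eigenvalues.

If $N\ge2$, take a point $x^0$ with $|x_j^0|>R_0$ for all $j$, with $x_1^0=x_2^0$, and with no other coincidences. Near $x^0$, the function $V-|x_1-x_2|^{-1}$ is continuous, so \eqref{kick} holds at every point with $x_1\neq x_2$. Choose $e\in\R^d$ such that $e_1\ne e_2$ and $u(x^0+te)\not\equiv0$. Along this line, $\overline u/u$ has a limit as $t\searrow0$, whereas $e^{-i\tau V}$ has none.

In both cases we conclude that $P_\lambda f=0$. The real elements of $\D$ span a dense subspace, so $P_\lambda=0$.

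{\it Step 4. Absolute continuity.} Let $|\lambda|=1$ and $\lambda\ne1$. By Step 3, the left side of \eqref{res} at $\mu=s\lambda$ is $o((s-1)^{-1})$ as $s\searrow1$. Hence $\lambda$ is not a pole of $(\mu-M)^{-1}$. This proves $\sigma(M_N)\subset\Lambda$ and closes the induction.

For real $f\in\D$, the function $\langle(\mu-S)^{-1}f,f\rangle$ now continues analytically across the unit circle away from $1$. So the spectral measure of $f$ is absolutely continuous away from $1$. It has no atom at $1$ by Step 3. Therefore $S$ and $U$ have purely absolutely continuous spectrum.

{\it Step 5. Local decay.} Let $\chi=\one_{\{|x|\le R\}}$, $f\in\D$ and $a_n=\chi e^{-i\tau T/2}S^nf$ for $n\in\mathbb Z$. The operator $\chi Q$ is bounded on $L^2$, and
$$
F(\mu):=\sum_{n\ge0}\mu^{-n-1}a_n=\chi Q(\mu-M)^{-1}Df
$$
continues analytically across the circle away from $1$. Let $g(\mu)=\sum_kg_k\mu^k$ be a smooth function on the circle which vanishes near $1$. As $n\to\infty$,
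$$
\chi U^ne^{-i\tau T/2}g(S)f=\sum_{k\in\mathbb Z}g_ka_{n+k}=\frac1{2\pi i}\oint_{|\mu|=1}\mu^ng(\mu)F(\mu)\,d\mu+o(1),
$$
where the error consists of the terms with $k<-n$. The integral tends to zero by the Riemann--Lebesgue lemma. Since $1$ is not an eigenvalue, the vectors $e^{-i\tau T/2}g(S)f$ span a dense subspace. This finishes the proof. \qed

\section{Complete ionization}\label{sec3}
Theorem \ref{thm_ac} shows that at least one particle escapes. We now prove that all of them do.

\begin{theorem}\label{thm_ion}
Under the hypotheses of Theorem \ref{thm_ac}, for all $1\le j\le N$ and $R>0$,
$$
\lim_{L\to\infty}\Big\|\frac1L\sum_{n=0}^{L-1}U^{-n}\one_{\{|x_j|\le R\}}U^n\Big\|=0.
$$
\end{theorem}

The proof follows the scheme of the RAGE theorem (see \cite{RS}). As there is no conserved energy, we first have to show that a localized particle rarely has a large momentum. We write $\chi_j=\one_{\{|x_j|\le R\}}$.

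\begin{lemma}\label{lem_tight}
For every $n\ge1$, we have $\norm{\one_{\{|p_j|>K\}}\chi_jU^n\chi_j}\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Call a bounded set $\B\subset L^2$ \emph{tight} if $\sup_{f\in\B}\norm{\one_{\{|p_j|>K\}}f}\to0$ as $K\to\infty$. Equivalently, translations in $x_j$ act equicontinuously on $\B$. Bounded operators in the other variables preserve tightness.

So does multiplication by $b(x_j)$ or $b(x_j-x_k)$, if $b$ is bounded and has a limit at infinity. Indeed, $b(\cdot+y)-b\to0$ in $L^2+L^\infty$ as $y\to0$. Moreover, by Bernstein's inequality in $x_j$, multiplication by $b'(x_j)$ or $b'(x_j-x_k)$ has norm at most $C_K\norm{b'}_{L^2}$ on the range of $\one_{\{|p_j|\le K\}}$. In particular, $e^{-i\tau V}$ preserves tightness.

For $t>0$ let $Y_t=e^{-i|x_j|^2/4t}$. Then
$$
(Y_te^{-itT})^*\,p_j\,(Y_te^{-itT})=-x_j/2t.
$$
Thus $Y_te^{-itT}\B$ is tight if and only if $\sup_{f\in\B}\norm{\one_{\{|x_j|>K\}}f}\to0$, a condition independent of $t$. Consequently, if $Y_t\B$ is tight, so are $Y_te^{-i\tau V}\B$ and $Y_{t+\tau}U\B$.

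Now let $\B=\{\chi_jf\ |\ \norm f\le1\}$. Since $e^{-i\tau V}\B=\B$, the set $Y_\tau U\B$ is tight. By induction, so is $Y_{n\tau}U^n\B$. Multiplying by $\chi_jY_{n\tau}^{-1}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ion}]
Take arbitrary unit vectors $\psi_L$, and let $\rho_L$ be the mean of the projections onto $U^n\psi_L$ for $0\le n<L$. Then $U\rho_LU^{-1}-\rho_L\to0$ in trace norm. We have to show that $\tr\rho_L\chi_j\to0$.

{\it Step 1}. Let $E_j=\one_{\{|p_j|>K\}}\chi_j$. For every $m\ge2$,
\begin{align*}
\limsup_{L\to\infty}\tr\rho_LE_j^*E_j&\le\Big\|\frac1m\sum_{n=0}^{m-1}U^{-n}E_j^*E_jU^n\Big\|\\
&=\frac1m\Big\|\big(E_jU^{n-n'}E_j^*\big)_{0\le n,n'<m}\Big\|\le\frac1m+\max_{1\le n<m}\norm{E_jU^nE_j^*}.
\end{align*}
By Lemma \ref{lem_tight}, we obtain
\begin{equation}\label{high}
\lim_{K\to\infty}\limsup_{L\to\infty}\tr\rho_LE_j^*E_j=0.
\end{equation}

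{\it Step 2}. For $\emptyset\neq I\subset\{1,\dots,N\}$ put $\chi_I=\prod_{j\in I}\chi_j$. We prove by downward induction on $|I|$ that $\tr\rho_L\chi_I\to0$ for every $R$. Let $U_I$ be the operator \eqref{U} for the particles in $I$. Let $V'$ be the sum of the pair potentials between $I$ and its complement.

If $k\notin I$ and $R'>R$, then $\tr\rho_L\chi_I\one_{\{|x_k|\le R'\}}\to0$ by the induction hypothesis. On the rest of the support of $\chi_I$, we have $|V'|\le C/(R'-R)$. Hence
\begin{equation}\label{decouple}
\tr\rho_L\chi_I|e^{-i\tau V'}-1|^2\to0\quad\text{for every }R.
\end{equation}
This is trivial if $I$ contains all particles.

Let $\gamma$ be a weak-$*$ limit point of the partial traces of $\rho_L$ on $L^2(\R^{\nu|I|})$. For a compact operator $F$ on this space,
$$
U^{-1}FU=e^{i\tau V'}F'e^{-i\tau V'},\qquad F'=U_I^{-1}FU_I.
$$
Since $\chi_IF'\chi_I\to F'$ in norm as $R\to\infty$, \eqref{decouple} and the Cauchy--Schwarz inequality give $\tr\rho_L(U^{-1}FU-F')\to0$. Therefore $\tr\gamma F=\tr\gamma F'$, that is, $\gamma$ commutes with $U_I$. The operator $\gamma$ is non-negative and of trace class. If it were nonzero, it would have a finite-dimensional eigenspace invariant under $U_I$, contrary to Theorem \ref{thm_ac}. So $\gamma=0$, and $\tr\rho_LF\to0$ for every compact $F$.

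Finally, with $P=\prod_{j\in I}\one_{\{|p_j|\le K\}}$, we have
$$
\chi_I\le\chi_IP\chi_I+\sum_{j\in I}E_j^*E_j.
$$
The first term is compact on $L^2(\R^{\nu|I|})$, and the others are controlled by \eqref{high}. This completes the induction.
\end{proof}

\section{Application to uniform-in-time convergence for molecules}\label{sec4}
In this section $\nu=3$ and $v$ is given by \eqref{Coulomb}, so that $H$ is self-adjoint on $H^2(\R^{3N})$. Let
$$
\Omega=\{\xi\in\R^{3N}\ |\ \xi_j\ne0,\ \xi_j\ne\xi_k\text{ for }j\neq k\},
$$
and let $V_\infty$ be the potential \eqref{V} with all nuclei placed at the origin. For $f\in C_0^\infty(\Omega)$ and $t>0$, we set $w_f(t)=\mathcal J_tb(t)$, where
$$
b(t)=e^{-iV_\infty(\log t)/2}f,\qquad \mathcal J_tg(x)=(2it)^{-d/2}e^{i|x|^2/4t}g(x/2t).
$$
By Cook's method and Lemma \ref{lem_Dollard} below, $e^{itH}w_f(t)$ converges in $L^2$ as $t\to+\infty$. Let $\Hf$ be the closure of the space of these limits. It is the range of Dollard's wave operator \cite{Dollard} for the channel in which all electrons are free.

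\begin{theorem}\label{thm_unif}
For $\psi\in L^2$, let $\mathcal E_\tau(\psi)=\sup_{n\ge0}\norm{U^n\psi-e^{-in\tau H}\psi}$.
\begin{itemize}
\item If $\psi\in\Hf$, then $\mathcal E_\tau(\psi)\to0$ as $\tau\to0$.
\item For every $\psi\in L^2$ and every $\tau>0$, we have $\mathcal E_\tau(\psi)\ge\dist(\psi,\Hf)$.
\end{itemize}
\end{theorem}

The first assertion holds because $w_f$ is an approximate solution for both dynamics.

\begin{lemma}\label{lem_Dollard}
For $f\in C_0^\infty(\Omega)$ there are $C$ and $t_f\ge2$, independent of $\tau\in(0,1]$, such that
$$
\norm{(i\partial_t-H)w_f(t)}+\tau^{-1}\norm{Uw_f(t)-w_f(t+\tau)}\le Ct^{-2}\log^2t,\qquad t\ge t_f.
$$
\end{lemma}

\begin{proof}
The operator $\mathcal J_t$ is unitary. With $\mathcal F$ the Fourier transform, $e^{-itT}=\mathcal J_t\mathcal Fe^{i|x|^2/4t}$, whence
$$
e^{-i\tau T}\mathcal J_t=\mathcal J_{t+\tau}\exp\Big(-\frac{i\tau T}{4t(t+\tau)}\Big).
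$$
Also $V\mathcal J_t=\mathcal J_tV(2t\,\cdot)$. On the support of $f$ we have $V(2t\xi)=V_\infty(\xi)/2t+O(t^{-2})$, and $\norm{Tb(t)}\le C\log^2t$. Therefore
\begin{align*}
\norm{Uw_f(t)-w_f(t+\tau)}&\le\norm{e^{-i\tau V(2t\,\cdot)}b(t)-b(t+\tau)}+\frac\tau{4t^2}\norm{Tb(t+\tau)}\\
&\le C\tau t^{-2}\log^2t.
\end{align*}
The other estimate follows in the same way from
$$
(i\partial_t-H)w_f=\mathcal J_t\big(i\partial_t-T/4t^2-V(2t\,\cdot)\big)b.\qedhere
$$
\end{proof}

The second assertion uses asymptotic completeness for $H$, in the form proved by Derezi\'nski \cite{Der} (see also \cite[Chapter 6]{DG}). It states that $L^2$ is the orthogonal sum of the ranges of the modified channel wave operators, the eigenspaces of $H$ included. It applies because each of our potentials is the sum of a compactly supported $L^2$ function and a smooth function whose derivatives of order $\alpha$ are $O(|y|^{-1-|\alpha|})$.

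A cluster of two or more electrons without nuclei has no bound state, by the virial theorem. So in every channel but the free one, some electron is bound to the nuclei. With $\chi_R=\one_{\{\min_j|x_j|\le R\}}$, this gives
\begin{equation}\label{AC}
\lim_{R\to\infty}\limsup_{t\to+\infty}\norm{(1-\chi_R)e^{-itH}\psi}=0\quad\text{for }\psi\perp\Hf.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_unif}]
{\it Step 1}. Since $\mathcal E_\tau$ is a seminorm bounded by $2\norm\cdot$, it suffices to prove the first assertion for $\psi=\lim e^{itH}w_f(t)$. Let $t_0\ge t_f$ and $0<\tau\le1$, and let $n_0$ be the least integer with $n_0\tau\ge t_0$. Integrating and summing the bounds of Lemma \ref{lem_Dollard}, we find for all $n\ge n_0$ that
$$
\norm{e^{-in\tau H}\psi-w_f(n\tau)}+\norm{U^{n-n_0}w_f(n_0\tau)-w_f(n\tau)}\le Ct_0^{-1}\log^2t_0,
$$
with $C$ independent of $\tau$. Consequently
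$$
\mathcal E_\tau(\psi)\le\max_{0\le n\tau\le t_0+1}\norm{U^n\psi-e^{-in\tau H}\psi}+Ct_0^{-1}\log^2t_0.
$$
We let $\tau\to0$, using Theorem A, and then let $t_0\to\infty$.

{\it Step 2}. Write $\psi=\psi_0+\psi_1$ with $\psi_0\in\Hf$ and $\psi_1\perp\Hf$. For fixed $R$, we have $\chi_Rw_f(t)=0$ for large $t$, so $\chi_Re^{-itH}\psi_0\to0$. Together with \eqref{AC}, this yields
$$
\lim_{R\to\infty}\liminf_{t\to+\infty}\norm{\chi_Re^{-itH}\psi}=\norm{\psi_1}.
$$
On the other hand, no step is exceptional by Lemma \ref{lem_exc}. Theorem \ref{thm_ion} thus gives $\liminf_{n\to\infty}\norm{\chi_RU^n\psi}=0$ for every $R$. Hence $\mathcal E_\tau(\psi)\ge\norm{\psi_1}$.
\end{proof}

\appendix
\section{Exceptional step sizes}\label{app}
Here we justify the comments made after Theorem \ref{thm_ac}.

\begin{lemma}\label{lem_exc}
Under Assumption \ref{ass}, the exceptional steps are integer multiples of a single number $\tau_*>0$. There are none in the following cases:
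\begin{itemize}
\item[(1)] $v$ has compact support, or $v(y)=a\,e^{-b|y|^2}$ with $b>0$;
\item[(2)] $\nu=1$ and $v(y)=a\cosh^{-2}(by)$ with $a\neq0$ and $b>0$;
\item[(3)] $\nu=3$ and $v$ agrees with \eqref{Coulomb} outside a compact set.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau$ be exceptional, and let $F$ be the corresponding meromorphic function. Then
\begin{equation}\label{logder}
\nabla v=\frac i\tau\frac{\nabla F}F\quad\text{on }\{|y|>R_0\}.
\end{equation}
We claim that $F$ has zeros or poles. Otherwise, by Hadamard's theorem, the restriction of $F$ to a generic real line is the exponential of a polynomial. It tends to one at infinity and so is identically one. Then $F=1$, which is excluded.

Thus $F$ has order $m\ne0$ along some irreducible hypersurface. Let $\tau'$ be another exceptional step, with function $\tilde F$. By \eqref{logder}, $\tau'\nabla F/F=\tau\nabla\tilde F/\tilde F$ on $\C^\nu$. Comparing residues along the hypersurface gives $\tau'm\in\tau\mathbb Z$. So we may take $\tau_*=\tau/|m|$.

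By \eqref{logder}, the continuation of $\nabla v$ from $\{|y|>R_0\}$ must have poles, and they must be simple. In case (1) it has no poles. In case (2) it has poles of order three. In case (3), analytic continuation shows that \eqref{logder} holds for the potential \eqref{Coulomb} on the connected set $\R^3\setminus\{a_1,\dots,a_{l_0}\}$. Along a generic line $a_1+te$, the derivative of this potential has size $t^{-2}$ as $t\searrow0$, whereas a logarithmic derivative is $O(t^{-1})$.
\end{proof}

\begin{remark}
Bound states do occur at exceptional steps. Let $\nu=N=1$, $\tau>0$ and $z=1+i\tau/2$. Put $\psi=e^{-T}e^{-|y|}$, which is real, and $u=e^{-i\tau T/2}\psi$. Then $u$ is even and entire of finite order. In a narrow sector around the positive real axis,
$$
u(w)-e^{z-w}=\int_{-\infty}^0G_z(w-y)(e^y-e^{-y})\,dy=O(e^{-c|w|^2}).
$$
Hence $F(w)=e^{i\tau}\overline{u(\overline w)}/u(w)$ equals $1+O(e^{-c|w|^2})$ for large $w$ in this sector, with a smaller $c$. On $\R$ the function $F$ is even and unimodular, and therefore analytic. So $F=e^{-i\tau v}$ for an even real-analytic function $v$ which has Gaussian decay and satisfies Assumption \ref{ass}. By construction $e^{-i\tau v}u=e^{i\tau}\overline u$, that is, $S\psi=e^{i\tau}\psi$.
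\end{remark}

\end{document}
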